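\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amscd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title{Double Lie Algebroids and Euler Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\w}{{\boldsymbol{w}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\p}{\partial}

\begin{document}

\begin{abstract}
Voronov proved that a double Lie algebroid in the sense of Mackenzie
amounts to two commuting homological vector fields on the
parity-reversed double vector bundle. We give a short proof, which
treats all three of Mackenzie's original conditions and is valid for
supermanifolds. It rests on one observation: on the cotangent bundle of
a double vector bundle, the three duality pairings are the Hamiltonians
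of the two Euler fields and their difference. This identifies
Mackenzie's dual Lie algebroids without writing down any structure
functions. The bialgebroid condition is then settled by the Jacobi
identity.
\end{abstract}

\maketitle

\section*{Introduction}

Mackenzie~\cite{M98,M00} defined a double Lie algebroid as a double
vector bundle $D$ whose four sides are Lie algebroids satisfying three
conditions. Condition~I is linearity, Condition~II concerns the anchors,
and Condition~III requires the two duals of $D$ to form a Lie
bialgebroid. Voronov~\cite[Theorem~1]{V12} showed that all this is
expressed by the equation $[Q_1,Q_2]=0$ for two homological vector fields
on the complete parity reversion $\Pi^2D$.

Several proofs are known. The first one in~\cite{V12} expands
Condition~II into six equations for the structure functions and
Condition~III into nine, and compares them with the commutator. The
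calculation is written out for ordinary manifolds. The second
one~\cite[\S5]{V12} is a brief argument by functoriality. It takes as
given that the structures on the various duals and parity reversions of
$D$ correspond to each other, and it needs the implication
III~$\Rightarrow$~II from the first proof or from
Mackenzie~\cite{M11}. Meinrenken and Pike~\cite{MP} gave a proof without
supergeometry, by constructing Weil algebras for $D$ and its duals and
developing a Cartan calculus that relates them. A related description,
by representations up to homotopy, is obtained in~\cite{GJMM} after
splitting $D$.

The work in the theorem lies in recognizing Mackenzie's dual Lie
algebroids in terms of $Q_1$ and $Q_2$. Here \emph{this is done by one
elementary lemma, applied once to an odd cotangent bundle and once to an
even one}. The pairing of $D$ with either dual is the Hamiltonian of an
Euler field. A vector field of weight zero commutes with the Euler field,
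so its lift preserves the pairing, and this determines the induced field
on the dual. Condition~II is handled directly: it says that $[Q_1,Q_2]$
kills the functions on the two side bundles. We use no result about
double Lie algebroids, and the super case needs no additional argument.

Most of the tools are borrowed. The isomorphism $T^*E\cong T^*E^*$ of
Mackenzie and Xu~\cite{MX} underlies our identifications of momenta. The
fact that $T^*D$ fibers over $D$ and both its duals appears in
Mackenzie's work (see~\cite[\S1]{M11}). Grabowski and
Rotkiewicz~\cite{GR} developed it using Euler fields, and studied
multiple Lie algebroids through homological Hamiltonians. We use
Kosmann-Schwarzbach's derived brackets~\cite{KS96}, and our last step is
Roytenberg's argument~\cite{R} describing Lie bialgebroids by commuting
Hamiltonians. The idea that the dual algebroids are given by
contragredient vector fields is in~\cite[\S4.3]{V12}, and our treatment
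of Condition~I is the usual one \cite{V12,GM}. What we add is the short
derivation of the whole theorem from Lemma~\ref{lem.key} and
identity~\eqref{eq.delta}.

Section~\ref{sec.def} contains Mackenzie's definition and
Section~\ref{sec.back} the standard facts that we need. The theorem is
stated in Section~\ref{sec.main} and proved in Section~\ref{sec.proof}.

\subsection*{Terminology and notation}

Manifolds and vector bundles are supermanifolds and super vector bundles.
A tilde denotes parity, commutators are graded, and derivatives act from
the left. A vector field $Q$ is \emph{homological} if it is odd and
$[Q,Q]=0$. A bracket of parity $\epsilon$ is a Lie bracket for the
shifted parity $\tilde f+\epsilon$ such that $\{f,\cdot\}$ is a
derivation of parity $\tilde f+\epsilon$. We omit pullbacks along bundle
projections.

\section{Mackenzie's definition}\label{sec.def}

Consider a double vector bundle with core $K$,
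\begin{equation*}
\begin{CD} D@>>> B\\ @VVV @VVV\\ A@>>> M.\end{CD}
\end{equation*}
Locally over $M$ it has coordinates $x^a,u^i,w^\alpha,z^\mu$, where
$x,u$ are coordinates on $A$ and $x,w$ are coordinates on $B$. Their
\emph{weights} $(\w_1,\w_2)$ are $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$.
Thus $\w_1$ is the degree along the fibers of $D\to B$, and $\w_2$ is
the degree along the fibers of $D\to A$.

The dual $D^{*A}$ of $D\to A$ has coordinates $x^a,u^i,w_\alpha,z_\mu$.
The dual $D^{*B}$ of $D\to B$ has coordinates $x^a,w^\alpha,u_i,z_\mu$.
Their pairings with $D$ are
\begin{equation*}
\Phi_A=w^\alpha w_\alpha+z^\mu z_\mu,\qquad
\Phi_B=u^iu_i+z^\mu z_\mu .
\end{equation*}
Both duals are also vector bundles over $K^*$, which has coordinates
$x^a,z_\mu$. Over $K^*$ they are dual to each other
\cite[\S9.2]{M05}, by the pairing
\begin{equation*}
\Phi=\Phi_B-\Phi_A=u^iu_i-w^\alpha w_\alpha .
\end{equation*}

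\begin{definition}[Mackenzie, in the form used in \cite{V12}]
A \textbf{double Lie algebroid} is a double vector bundle $D$ with Lie
algebroid structures on its four sides such that the following statements
hold, together with those obtained by exchanging $A$ and $B$.
\begin{description}
\item[I] The projection, zero section, addition and scalar
multiplications of $D\to A$ are Lie algebroid morphisms with respect to
the structures on $D\to B$ and $A\to M$.
\item[II] The anchor $D\to TB$ of $D\to B$, covering the anchor
$A\to TM$, is a Lie algebroid morphism from $D\to A$ to the tangent
prolongation $TB\to TM$.
\item[III] The projection $D^{*A}\to A$ is a Lie algebroid morphism from
$D^{*A}\to K^*$ to $A\to M$. The Lie algebroids $D^{*A}\to K^*$ and
$D^{*B}\to K^*$ form a Lie bialgebroid.
\end{description}
\end{definition}

The Lie algebroids in Condition~III are defined as follows. The Lie
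algebroid $D\to B$ gives a Poisson bracket on $D^{*B}$. Under
Condition~I this bracket is linear over $K^*$ too, as we shall see again
below. Through $\Phi$, it therefore defines a Lie algebroid
$D^{*A}\to K^*$. Exchanging $A$ and $B$, which changes $\Phi$ to $-\Phi$,
defines the Lie algebroid $D^{*B}\to K^*$. Changing the sign of a pairing
only multiplies the resulting bracket and anchor by $-1$, and this does
not affect the bialgebroid condition.

\section{Parity reversion and Lie algebroids: the facts used}
\label{sec.back}

\subsection{Parity reversion}

Let $E\to N$ be a vector bundle with fiber coordinates $v^I$. We write
$\Pi v^I$ for the fiber coordinates on $\Pi E$. We extend $\Pi$ to an odd
bijection between the fiberwise linear functions on $E$ and on $\Pi E$ by
$\Pi(v^If_I)=(\Pi v^I)f_I$. Then
$\Pi(f\ell)=(-1)^{\tilde f}f\,\Pi\ell$ for $f\in C^\infty(N)$ and linear
$\ell$. The reversion of a bundle map is defined by requiring that
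pullback commute with $\Pi$. A vector field $X$ of weight zero on $E$ has
a reversion $X^\Pi$ on $\Pi E$, given by
\begin{equation}\label{eq.rev}
X^\Pi f=Xf,\qquad X^\Pi\,\Pi\ell=(-1)^{\tilde X}\,\Pi X\ell .
\end{equation}
These formulas show that $X\mapsto X^\Pi$ is a bijection between fields
of weight zero and that it preserves commutators
(cf.~\cite[\S4]{Me}).

On a double vector bundle, $\Pi_B$ reverses the variables with $\w_1=1$
and $\Pi_A$ reverses those with $\w_2=1$. Put
\begin{equation*}
\xi^i=\Pi_Bu^i,\quad \varepsilon^\mu=\Pi_Bz^\mu,\quad
\eta^\alpha=\Pi_Aw^\alpha,\quad t^\mu=\Pi_B\Pi_Az^\mu .
\end{equation*}
If $f$ and $g$ have weights $(1,0)$ and $(0,1)$, then
\begin{equation*}
\Pi_B\Pi_A(fg)=(-1)^{\tilde f}(\Pi_Bf)(\Pi_Ag)=-\Pi_A\Pi_B(fg).
\end{equation*}
So we may identify $\Pi_A\Pi_BD$ with $\Pi^2D:=\Pi_B\Pi_AD$, identically
on the sides, by the rule
\begin{equation}\label{eq.anti}
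\Pi_A\Pi_B=-\Pi_B\Pi_A\quad\text{on functions of weight }(1,1).
\end{equation}
This is the identification $I_{12}$ of~\cite{V12}. Note that it is
symmetric in $A$ and $B$.

\subsection{Lie algebroids}\label{sec.la}

For a section $s$ of $E$ with components $s^I$, put
$\iota_s=s^I\,\p/\p\varphi^I$, where $\varphi^I=\Pi v^I$. We use
Va\u{\i}ntrob's correspondence~\cite{Va}; for supermanifolds
see~\cite{V02} and~\cite[\S4]{Me}. \emph{Lie algebroid structures on
$E\to N$, with anchor $\rho$, correspond bijectively to homological
vector fields $Q$ of weight $1$ on $\Pi E$, by}
\begin{equation}\label{eq.vain}
\iota_{[s,s']}=[[\iota_s,Q],\iota_{s'}],\qquad \rho(s)f=[\iota_s,Q]f .
\end{equation}
\emph{A bundle map is a Lie algebroid morphism if and only if its
reversion intertwines the homological fields.} Let $\dot f$ denote $df$
regarded as a function on $TN$. The second formula in~\eqref{eq.vain}
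then reads
\begin{equation}\label{eq.anchor}
Qf=\Pi(\rho^*\dot f).
\end{equation}

Take the pairing of $E$ with $E^*$. Apply $\Pi$ either to $E$ alone, or
first to $E^*$ and then to $E$, and write the result as
$\varphi^I\psi_I$. The $\psi_I$ are fiber coordinates on $E^*$,
respectively on $\Pi E^*$. Put $\psi_s=s^I\psi_I$. The \emph{associated
bracket} is defined by
\begin{equation}\label{eq.assoc}
\{\psi_s,\psi_{s'}\}=\psi_{[s,s']},\qquad
\{\psi_s,f\}=\rho(s)f,\qquad \{f,f'\}=0 .
\end{equation}
It is the Poisson bracket on $E^*$, respectively the Schouten bracket on
$\Pi E^*$, and it determines the Lie algebroid. Two Lie algebroids $E$
and $E^*$ form a \emph{Lie bialgebroid} if the homological field on
$\Pi E^*$ is a derivation of this Schouten bracket~\cite{MX,KS95}.

\section{Main statement}\label{sec.main}

We prove Voronov's theorem in a form that gives the meaning of each
condition separately.

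\begin{theorem}\label{thm.main}
Let $D$ be a double vector bundle.
\begin{enumerate}
\item Lie algebroid structures on the four sides of $D$ satisfying
Condition~{\upshape I} correspond bijectively to pairs of homological
vector fields $Q_1,Q_2$ of weights $(1,0)$ and $(0,1)$ on $\Pi^2D$.
\item For such structures, Condition~{\upshape II} holds if and only if
$[Q_1,Q_2]$ annihilates the functions on $\Pi A$ and on $\Pi B$.
\item For such structures, Condition~{\upshape III} holds if and only if
$[Q_1,Q_2]=0$.
\end{enumerate}
Consequently, double Lie algebroid structures on $D$ correspond
bijectively to pairs of commuting homological vector fields of weights
$(1,0)$ and $(0,1)$ on $\Pi^2D$.
\end{theorem}

\section{Analysis of the three conditions}\label{sec.proof}

Let $Q_{DB}$, $Q_{DA}$, $Q_{AM}$, $Q_{BM}$ be the homological fields of
the four sides. They live on $\Pi_BD$, $\Pi_AD$, $\Pi A$, $\Pi B$,
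respectively.

\subsection{Condition I}

The scalar multiplications of $D\to A$ are morphisms exactly when
$Q_{DB}$ is invariant under the homotheties of $\Pi_BD\to\Pi A$, that is,
when it has weight $(1,0)$. Such a field is linear on this bundle. It
therefore projects to a homological field on $\Pi A$, and the projection,
zero section and addition intertwine the induced fields. The projection
is a morphism exactly when $Q_{AM}$ is this projected field.

Thus Condition~I says that $Q_{DB}$ and $Q_{DA}$ have weights $(1,0)$ and
$(0,1)$ and induce $Q_{AM}$ and $Q_{BM}$. Reversing parity in the
remaining direction by~\eqref{eq.rev} gives
\begin{equation*}
Q_1=Q_{DB}^{\Pi_A},\qquad Q_2=Q_{DA}^{\Pi_B}
\end{equation*}
on $\Pi^2D$. Reversion is bijective and preserves commutators, so
part~(1) follows. We assume Condition~I from now on.

\subsection{Condition II}

A vector field $X$ has a complete lift and a vertical lift to the tangent
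bundle, given by
\begin{equation*}
X^cf=Xf,\quad X^c\dot f=(Xf)\dot{\,},\qquad X^vf=0,\quad X^v\dot f=Xf.
\end{equation*}
They satisfy $[X^c,Y^c]=[X,Y]^c$, $[X^c,Y^v]=[X,Y]^v$ and $[X^v,Y^v]=0$.
The tangent prolongation $TB\to TM$ is defined \cite[\S9.7]{M05} by the
same three relations for the tangent sections $Ts$ and the core sections
$\hat s$, whose anchors are $\rho(s)^c$ and $\rho(s)^v$. On
$\Pi_{TM}TB=T(\Pi B)$ we have $\iota_{Ts}=\iota_s^c$ and
$\iota_{\hat s}=\iota_s^v$. By~\eqref{eq.vain}, the homological field of
the tangent prolongation is therefore $Q_{BM}^c$.

By~\eqref{eq.anchor}, the anchor $\rho\colon D\to TB$ preserves $\w_2$.
So it has a reversion $\Pi_AD\to T(\Pi B)$. For a function $f$ on
$\Pi B$, this map pulls $f$ back to $f$. Let $\delta f$ be the pullback
of $\dot f$. We claim that
\begin{equation}\label{eq.delta}
\Pi_B\,\delta f=Q_1f .
\end{equation}
By the chain rule it suffices to check this on coordinates. For $f=x^a$
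it is~\eqref{eq.anchor}. For $f=\eta^\alpha$, formulas \eqref{eq.anti},
\eqref{eq.anchor} and \eqref{eq.rev} give in turn
\begin{equation*}
\Pi_B\Pi_A\,\rho^*\dot w^\alpha=-\Pi_A\Pi_B\,\rho^*\dot w^\alpha
=-\Pi_AQ_{DB}w^\alpha=Q_1\eta^\alpha .
\end{equation*}

The anchor is a morphism when its reversion intertwines $Q_{DA}$ and
$Q_{BM}^c$. On the functions $f$ this holds by Condition~I. On the
functions $\dot f$ it means $Q_{DA}\,\delta f=\delta\,Q_{BM}f$. Apply the
bijection $\Pi_B$ to this equation. By~\eqref{eq.rev}
and~\eqref{eq.delta} it becomes
\begin{equation*}
-Q_2Q_1f=Q_1Q_2f .
\end{equation*}
Together with the same statement for $A$ and $B$ exchanged, this proves
part~(2).

\subsection{A lemma on Euler Hamiltonians}

Let $F$ be any trivial double vector bundle, with coordinates
$(y^k)=(x^a,u^i,w^\alpha,z^\mu)$. Let $S$ be either $T^*F$ or $\Pi T^*F$,
with momenta $(p_k)=(p_a,p_i,p_\alpha,p_\mu)$. Its canonical bracket,
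even or odd respectively, is normalized by $\{p_k,y^l\}=\delta_k^l$. A
vector field $X=X^k\p/\p y^k$ on $F$ has the Hamiltonian $h_X=X^kp_k$,
and
\begin{equation*}
\{h_X,f\}=Xf\quad (f\in C^\infty(F)),\qquad \{h_X,h_Y\}=h_{[X,Y]} .
\end{equation*}
Assign weights on $S$ so that the bracket has weight $(-1,-1)$:
\begin{equation*}
\begin{array}{c|c|c|c}
(0,0)&(1,0)&(0,1)&(1,1)\\ \hline
x^a,\ p_\mu& u^i,\ p_\alpha& w^\alpha,\ p_i& z^\mu,\ p_a
\end{array}
\end{equation*}
Let $\cA$ be the algebra of functions with $\w_2=0$ and $\cB$ the algebra
of functions with $\w_1=0$:
\begin{equation*}
\cA=C^\infty(x^a,p_\mu,u^i,p_\alpha),\qquad
\cB=C^\infty(x^a,p_\mu,w^\alpha,p_i).
\end{equation*}
The bracket vanishes on each of $\cA$, $\cB$ and $C^\infty(F)$. The two
Euler fields of $F$ have the Hamiltonians
\begin{equation*}
\Delta_1=u^ip_i+z^\mu p_\mu,\qquad
\Delta_2=w^\alpha p_\alpha+z^\mu p_\mu .
\end{equation*}

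Two vector fields on bundles over a common base, with the same
projection to that base, define a vector field $(X,X')$ on the fiber
product. We call $X$ and $X'$ \emph{dual with respect to} a function
$\Theta$ on the fiber product if they have the same projection and
$(X,X')\Theta=0$.

\begin{lemma}\label{lem.key}
Let $Q$ be a homological field of weight $(1,0)$ on $F$, and let $h=h_Q$.
\begin{enumerate}
\item[(a)] The operator $\{h,\cdot\}$ restricts to a homological field
$Q'$ of weight $(1,0)$ on $\cA$. It is the only odd field on $\cA$ that
is dual to $Q$ with respect to $\Delta_2$, the common base having
coordinates $x,u$.
\item[(b)] Regard $Q$ and $Q'$ as Lie algebroid structures, over bases
with coordinates $x^a,w^\alpha$ and $x^a,p_\mu$ respectively. Then
$\{f,g\}_h:=\{\{f,h\},g\}$ is the bracket on $\cB$ associated with $Q$
through the pairing $\Delta_1$. It is also the bracket associated with
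$Q'$ through the pairing $\Delta_1-\Delta_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The odd derivation $\{h,\cdot\}$ has weight $(1,0)$, so it preserves
$\cA$. Its square is zero because $\{h,h\}=h_{[Q,Q]}=0$. It acts on
$C^\infty(F)$ as $Q$. Since $Q$ commutes with the second Euler field,
$\{h,\Delta_2\}=0$, and this is the asserted duality. The difference $Y$
of two dual fields kills $x,u$ and satisfies
$\pm w^\alpha\,Yp_\alpha\pm z^\mu\,Yp_\mu=0$. Hence $Y=0$.

(b) The operation $\{\cdot,\cdot\}_h$ has weight $(0,-1)$, so it
preserves $\cB$. It is a derivation in its second argument. By the Jacobi
identity and $\{\cB,\cB\}=0$, it has the symmetry of a bracket of parity
opposite to that of $\{\cdot,\cdot\}$. So it suffices to
check~\eqref{eq.assoc}.

We treat both cases together. Let $\mathcal C$ be $C^\infty(F)$,
respectively $\cA$. Its fiber coordinates $\varphi^I$ are $u^i,z^\mu$,
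respectively $u^i,p_\alpha$. Write the pairing as $\varphi^I\psi_I$. Up
to sign, $\psi_I\in\cB$ is the variable conjugate to $\varphi^I$. In both
cases the pairing satisfies $\{\varphi^I\psi_I,\varphi^J\}=\varphi^J$; in
the second, use $\{\Delta_1,p_\alpha\}=0$ and
$\{\Delta_2,p_\alpha\}=-p_\alpha$. This fixes the signs:
$\{\psi_I,\varphi^J\}=\delta_I^J$. Hence $\{\psi_s,\cdot\}$ acts on
$\mathcal C$ as $\iota_s$, while $\{h,\cdot\}$ acts on it as $Q$,
respectively $Q'$.

The Jacobi identity and~\eqref{eq.vain} now show that
$\{\psi_s,f\}_h=\rho(s)f$ for base functions $f$, and that
$\{\psi_s,\psi_{s'}\}_h$ acts on $\mathcal C$ as $\iota_{[s,s']}$. The
function $\{\psi_s,\psi_{s'}\}_h$ is linear in the $\psi_I$, by counting
the degree in the momenta, respectively the weight $\w_2$. So it equals
$\psi_{[s,s']}$. Finally, $\{f,f'\}_h=0$ for base functions, because
$\{f,h\}$ and $f'$ both lie in $\mathcal C$.
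\end{proof}

\subsection{Condition III, and end of the proof}

Condition~III and the equation $[Q_1,Q_2]=0$ are both local on $M$, so we
work in one chart. Denote the homological fields of Mackenzie's Lie
algebroids by $Q_{DB}^*$ on $\Pi_{K^*}D^{*A}$ and $Q_{DA}^*$ on
$\Pi_{K^*}D^{*B}$.

Give $w_\alpha,u_i,z_\mu$ the weights $(1,0)$, $(0,1)$, $(0,0)$. Then
$\Phi_A$ and $\Phi_B$ have weight $(1,1)$, and $\Pi_{K^*}$ is $\Pi_B$ on
$D^{*A}$ and $\Pi_A$ on $D^{*B}$. Put
$\eta_\alpha=(-1)^{\tilde\alpha}\Pi_Bw_\alpha$ and
$\xi_i=(-1)^{\tilde\imath}\Pi_Au_i$. The reversed pairings are
\begin{align}
\Pi_B\Phi_B&=\xi^iu_i+\varepsilon^\mu z_\mu,&
\Pi_B\Phi_A&=w^\alpha\eta_\alpha+\varepsilon^\mu z_\mu,
\label{eq.once}\\
\Pi_B\Pi_A\Phi_B&=\xi^i\xi_i+t^\mu z_\mu,&
\Pi_B\Pi_A\Phi_A&=-\eta^\alpha\eta_\alpha+t^\mu z_\mu .
\label{eq.twice}
\end{align}

\smallskip
\emph{Step 1: the odd cotangent bundle.}
Apply the lemma to $F=\Pi_BD$, $S=\Pi T^*F$ and $Q=Q_{DB}$. Identify the
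momenta of $\xi^i,w^\alpha,\varepsilon^\mu$ with $u_i,\eta_\alpha,z_\mu$.
Then $\cA=C^\infty(\Pi_{K^*}D^{*A})$ and $\cB=C^\infty(D^{*B})$. The
Hamiltonians $\Delta_1,\Delta_2$ are the two functions
in~\eqref{eq.once}, so $\Delta_1-\Delta_2=\Pi_B\Phi$.

By (b), the Poisson bracket on $D^{*B}$ associated with $D\to B$ is also
associated with $Q'$ through $\Phi$. This is the definition of
$Q_{DB}^*$, so $Q'=Q_{DB}^*$. By (a), $Q_{DB}^*$ is dual to $Q_{DB}$ with
respect to $\Pi_B\Phi_A$. In particular it projects to $Q_{AM}$. With the
symmetric statement, this shows that the morphism requirements in
Condition~III always hold.

Now reverse the variables $w^\alpha,\varepsilon^\mu$. By~\eqref{eq.rev},
\begin{equation*}
(Q_1,Q_{DB}^*)\,\Pi_A\Pi_B\Phi_A
=-\Pi_A\,(Q_{DB},Q_{DB}^*)\,\Pi_B\Phi_A=0 .
\end{equation*}
In view of~\eqref{eq.anti}, $Q_{DB}^*$ is dual to $Q_1$ with respect to
$\Pi_B\Pi_A\Phi_A$. By symmetry, $Q_{DA}^*$ is dual to $Q_2$ with respect
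to $\Pi_B\Pi_A\Phi_B$.

\smallskip
\emph{Step 2: the even cotangent bundle.}
Apply the lemma to $F=\Pi^2D$ and $S=T^*F$. Identify the momenta of
$\xi^i,\eta^\alpha,t^\mu$ with $\xi_i,-\eta_\alpha,z_\mu$. Then
$\cA=C^\infty(\Pi_{K^*}D^{*A})$ and $\cB=C^\infty(\Pi_{K^*}D^{*B})$, and
$\Delta_1,\Delta_2$ are the two functions in~\eqref{eq.twice}. Let
$h_1,h_2$ be the Hamiltonians of $Q_1,Q_2$. Step~1 and the uniqueness
in~(a), used once in each direction, give
\begin{equation*}
\{h_1,\cdot\}=Q_{DB}^*\ \text{ on }\cA,\qquad
\{h_2,\cdot\}=Q_{DA}^*\ \text{ on }\cB .
\end{equation*}
Since $\Delta_1-\Delta_2=\Pi_B\Pi_A\Phi$, part (b) shows that
$\{\cdot,\cdot\}_{h_1}$ is the Schouten bracket on $\cB$ associated with
the Lie algebroid $D^{*A}\to K^*$.

\smallskip
\emph{Step 3: the Jacobi identity.}
Put $R=\{h_2,h_1\}=h_{[Q_1,Q_2]}$. The operator $\{h_2,\cdot\}$ is an odd
derivation of the canonical bracket. Hence, for $f,g\in\cB$,
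\begin{equation*}
Q_{DA}^*\{f,g\}_{h_1}-\{Q_{DA}^*f,g\}_{h_1}
-(-1)^{\tilde f+1}\{f,Q_{DA}^*g\}_{h_1}
=(-1)^{\tilde f}\{\{f,R\},g\}.
\end{equation*}
The bialgebroid condition is the vanishing of the left-hand side for all
$f,g$. The function $R$ has $\w_1=2$. It is therefore a quadratic form,
with coefficients in $\cB$, in the variables
$p_a,t^\mu,\eta_\alpha,\xi^i$. These are conjugate, up to sign, to the
coordinates $x^a,z_\mu,\eta^\alpha,\xi_i$ of $\cB$. As $f$ and $g$ run
over those coordinates, the right-hand side runs, up to sign, over all
second derivatives of this quadratic form. So it vanishes identically if
and only if $R=0$, that is, if and only if $[Q_1,Q_2]=0$.

This proves part~(3). By part~(2), the equation $[Q_1,Q_2]=0$ also
implies Condition~II, and the proof of Theorem~\ref{thm.main} is
complete. \qed

\begin{remark}
In particular, Conditions I and III imply Condition~II, a fact found by
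Voronov and reproved by Mackenzie~\cite{M11}. The theorem therefore
applies equally to the shorter definition adopted in~\cite{M11}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{GR} J.~Grabowski and M.~Rotkiewicz, \emph{Higher vector bundles
and multi-graded symplectic manifolds}, J. Geom. Phys. \textbf{59}
(2009), 1285--1305. arXiv:math/0702772.

\bibitem{GJMM} A.~Gracia-Saz, M.~Jotz Lean, K.~C.~H.~Mackenzie and
R.~A.~Mehta, \emph{Double Lie algebroids and representations up to
homotopy}, J. Homotopy Relat. Struct. \textbf{13} (2018), 287--319.
arXiv:1409.1502.

\bibitem{GM} A.~Gracia-Saz and R.~A.~Mehta, \emph{Lie algebroid
structures on double vector bundles and representation theory of Lie
algebroids}, Adv. Math. \textbf{223} (2010), 1236--1275. arXiv:0810.0066.

\bibitem{KS95} Y.~Kosmann-Schwarzbach, \emph{Exact Gerstenhaber algebras
and Lie bialgebroids}, Acta Appl. Math. \textbf{41} (1995), 153--165.

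\bibitem{KS96} Y.~Kosmann-Schwarzbach, \emph{From Poisson algebras to
Gerstenhaber algebras}, Ann. Inst. Fourier \textbf{46} (1996),
1243--1274.

\bibitem{M98} K.~C.~H.~Mackenzie, \emph{Double Lie algebroids and the
double of a Lie bialgebroid}, arXiv:math/9808081.

\bibitem{M00} K.~C.~H.~Mackenzie, \emph{Notions of double for Lie
algebroids}, arXiv:math/0011212.

\bibitem{M05} K.~C.~H.~Mackenzie, \emph{General theory of Lie groupoids
and Lie algebroids}, Cambridge University Press, 2005.

\bibitem{M11} K.~C.~H.~Mackenzie, \emph{Ehresmann doubles and Drinfel'd
doubles for Lie algebroids and Lie bialgebroids}, J. Reine Angew. Math.
\textbf{658} (2011), 193--245. arXiv:math/0611799.

\bibitem{MX} K.~C.~H.~Mackenzie and P.~Xu, \emph{Lie bialgebroids and
Poisson groupoids}, Duke Math. J. \textbf{73} (1994), 415--452.

\bibitem{Me} R.~A.~Mehta, \emph{$Q$-algebroids and their cohomology},
J. Symplectic Geom. \textbf{7} (2009), 263--293. arXiv:math/0703234.

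\bibitem{MP} E.~Meinrenken and J.~Pike, \emph{The Weil algebra of a
double Lie algebroid}, Int. Math. Res. Not. (2021). arXiv:1901.00230.

\bibitem{R} D.~Roytenberg, \emph{Courant algebroids, derived brackets and
even symplectic supermanifolds}, Ph.D. thesis, UC Berkeley, 1999.
arXiv:math/9910078.

\bibitem{Va} A.~Yu.~Va\u{\i}ntrob, \emph{Lie algebroids and homological
vector fields}, Russian Math. Surveys \textbf{52} (1997), 428--429.

\bibitem{V02} Th.~Th.~Voronov, \emph{Graded manifolds and Drinfeld
doubles for Lie bialgebroids}, Contemp. Math. \textbf{315} (2002),
131--168. arXiv:math/0105237.

\bibitem{V12} Th.~Th.~Voronov, \emph{$Q$-manifolds and Mackenzie theory},
Comm. Math. Phys. \textbf{315} (2012), 279--310. arXiv:1206.3622.

\end{thebibliography}

\end{document}
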